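# The Euler–Lagrange equation for convex functionals with finite-energy data: sharp conditions and counterexamples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harjulehto, Hästö and Torricelli proved that minimizers of convex functionals $\int F(x,\nabla v)\,dx$ satisfy the Euler–Lagrange inequality if $F(\cdot,t\nabla w)\in L^1$ for some competitor $w$ and some $t>1$. We first remove the structural assumptions from their theorem. We then determine exactly which coercivity allows one to drop the hypothesis $t>1$ for the interior equation. For scalar problems none is needed when $n=2$. For $n\ge3$, a lower bound $A(|\xi|)$ suffices if and only if $\int^\infty (t/A(t))^{1/(n-2)}dt<\infty$. For systems no lower bound suffices. In particular, the equation can fail for $F(\xi)=|\xi|^2+e^{\xi_1^4}-1$ on $\mathbb R^3$. We also find the exact range of exponents for scalar problems with $(p,q)$-growth.

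## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be bounded and open, with $n\ge2$, and let $\mathbb M=\mathbb R^{N\times n}$ carry the Euclidean norm. An *integrand* is a function $F:\Omega\times\mathbb M\to[0,\infty)$ that is measurable in $x$, convex in $\xi$, and satisfies
$$F(\cdot,\xi)\in L^1(\Omega)\qquad\text{for every }\xi\in\mathbb M.\tag{H}$$
Put $I(v)=\int_\Omega F(x,\nabla v)\,dx$. Minimizers are always required to have finite energy.

A *stress* of $u$ is a measurable map $\sigma$ with $\sigma(x)\in\partial_\xi F(x,\nabla u(x))$ a.e. If $F$ is differentiable in $\xi$, the only stress is $F'(\cdot,\nabla u)$. We write $F^*$ for the conjugate of $F$ in $\xi$. A *Young function* is a convex $A:[0,\infty)\to[0,\infty)$ with $A(0)=0$ and $A(t)/t\to\infty$.

Whether a minimizer of the Dirichlet problem has a locally integrable, divergence-free stress is an old question; see [BC, C17].

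### Previous results

The answer is classically positive if $|F'|\le C(1+F)$, and under $(p,q)$-growth with $q\le p+1$. The general results without growth conditions assume more than finite energy, typically
$$F(\cdot,t\nabla w)\in L^1(\Omega)\quad\text{for some competitor $w$ and some }t>1.\tag{T}$$

- Under (T), Carozza, Kristensen and Passarelli di Napoli [CKP14, CKP15] treated autonomous systems. Obstacle problems were treated in [EP, RT]. Koch and Kristensen [KK, Theorem 1] treated autonomous, essentially smooth, extended-valued integrands of any order with convex constraints.
- Harjulehto, Hästö and Torricelli [HHT, Theorem 1.1] treated the non-autonomous scalar case. Their $F$ is $C^1$ and strictly convex in $\xi$, is superlinear and locally bounded uniformly in $x$, and satisfies $F(x,0)=0=F'(x,0)$. Their constraint set $K$ is a closed convex subset of a Dirichlet class. Assuming (T), they show that $\sigma\cdot\nabla u$ and $F^*(\cdot,\sigma)$ are integrable, and that $\int\sigma\cdot\nabla\eta\ge0$ whenever $\eta\in W^{1,\infty}$ and $\eta+K\subset K$.
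- Ruf and Schäffner [RS] studied the equation in generalized Orlicz spaces for almost even integrands. The recent paper [MNP, Theorem 3.2] assumes (T) with $w=u$.
- For unconstrained scalar problems, Degiovanni and Marzocchi [DM] treated locally Lipschitz data. Cellina and coauthors developed a theory for locally bounded minimizers, including non-differentiable integrands; see [BC, BCM, CC, C14]. We claim no novelty for the unconstrained scalar equation when the minimizer is locally bounded.

The introductory statement of [KK, Theorem 3], on relaxed minimizers, does not repeat (T). Theorem C(a) below shows that it needs some such hypothesis.

### Results

The first theorem needs no differentiability, strict convexity, coercivity, normalization, uniformity in $x$, or closedness of $K$. It also covers systems.

**Theorem A.** *Let $F$ be an integrand, let $K\subset W^{1,1}(\Omega;\mathbb R^N)$ be convex, and let $u\in K$ have finite energy. Then $u$ minimizes $I$ on $K$ if and only if it has a stress $\sigma$ such that*
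$$\sigma\cdot\nabla(v-u)\in L^1(\Omega),\qquad \int_\Omega\sigma\cdot\nabla(v-u)\,dx\ge0\tag{VI}$$
*for all $v\in K$ with $I(v)<\infty$.*

*If (T) also holds, then $\sigma$, $\sigma\cdot\nabla u$ and $F^*(\cdot,\sigma)$ are integrable on $\Omega$, and $\int_\Omega\sigma\cdot\nabla\eta\ge0$ for all $\eta\in W^{1,\infty}$ with $\eta+K\subset K$.*

This contains [HHT, Theorem 1.1], whose existence and uniqueness part is the direct method.

Our main results concern the removal of (T). For $N=1$ let
$$K_\psi=\{v\in u_0+W^{1,1}_0(\Omega):v\ge\psi\text{ a.e.}\},$$
where $\psi:\Omega\to[-\infty,\infty)$ is measurable and locally bounded above. The choice $\psi\equiv-\infty$ gives the Dirichlet problem. We consider two properties of a stress, the Euler–Lagrange condition and dual integrability.

- **(EL)** $\sigma\in L^1_{\rm loc}(\Omega)$, and in distributions $\operatorname{div}\sigma=0$ for the Dirichlet problem, or $\operatorname{div}\sigma\le0$ for the obstacle problem.
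- **(DI)** $\sigma\cdot\nabla u$ and $F^*(\cdot,\sigma)$ belong to $L^1_{\rm loc}(\Omega)$.

For $1\le p<n-1$ put
$$p^*=\frac{np}{n-p},\qquad P=\frac{(n-1)p}{n-1-p}>p^*.$$

**Theorem B.** *Let $N=1$, let $u$ minimize $I$ on $K_\psi$, and let $\sigma$ be a stress satisfying (VI). Below, $g$ denotes a nonnegative function in $L^1(\Omega)$.*

*(i) If $n=2$, then (EL) and (DI) hold.*

*(ii) If $n\ge3$ and $F(x,\xi)\ge A(|\xi|)-g(x)$ for a Young function with*
$$\int^\infty\Big(\frac t{A(t)}\Big)^{\frac1{n-2}}dt<\infty,\tag{1.1}$$
*then (EL) and (DI) hold. This includes $A(t)=t^p$ with $p>n-1$.*

*(iii) Let $1\le p<n-1$, $q\ge p$, $c>0$, and*
$$c|\xi|^p-g(x)\le F(x,\xi)\le C|\xi|^q+g(x).\tag{1.2}$$
*Then (DI) holds if $q\le P$, and (EL) holds if*
$$(q-1)(q-P)\le p^*.\tag{1.3}$$
*When $q\le P$, both conclusions also hold for Dirichlet problems with $N\ge2$.*

The minimizers here need not be locally bounded. For $n=4$ and $p=2$, condition (1.3) reads $q\le(7+\sqrt{41})/2\approx6.7$, whereas the classical range is $q\le3$.

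All three thresholds are exact.

**Theorem C.** *Let $n\ge3$ and $N=1$.*

*(a) Let $A$ be a Young function for which (1.1) fails. There are an autonomous, even $F\in C^\infty(\mathbb R^n)$ with $D^2F>0$, $F(0)=0$ and $F\ge A(|\cdot|)-C$, and a finite-energy Dirichlet datum on a cylinder, such that the stress of the minimizer is not integrable near any point of the axis. For $n=3$ and $A(t)=t^2$ one can take*
$$F(\xi)=|\xi|^2+e^{\xi_1^4}-1.$$

*(b) Let $1<p<n-1$ and $q>P$. There is an integrand satisfying (1.2), strictly convex and $C^1$ in $\xi$, with a Dirichlet minimizer for which (DI) fails. If (1.3) fails, one can also arrange that $\sigma\notin L^1_{\rm loc}$.*

**Theorem D.** *Let $n,N\ge2$, let $\Omega=(0,1)^n$, and let $A$ be any Young function. There is a nonnegative $F\in C^\infty(\mathbb R^n\times\mathbb M)$, autonomous if $n\ge3$, with*
$$D_\xi^2F\ge\mathrm{Id},\qquad F(x,0)=0,\qquad F(x,\xi)\ge A(|\xi|)-C,$$
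*and there is a continuous map $u$ of finite energy, such that:*

1. *$I(u+\varphi)=\infty$ for every nonzero $\varphi\in W_0^{1,1}(\Omega;\mathbb R^N)$, so $u$ is a minimizer;*
2. *$u$ is not Lipschitz on any ball;*
3. *there is no ball on which $F'(\cdot,\nabla u)$ is integrable and divergence-free.*

Together these theorems give a classification.

**Corollary.** *Fix $n\ge2$, $N\ge1$ and a Young function $A$. The following are equivalent.*

- *Every Dirichlet minimizer of every integrand $F\ge A(|\xi|)-C$, on every bounded domain, has a stress satisfying (EL).*
- *$N=1$, and either $n=2$ or (1.1) holds.*

The integrands in Theorem C(a) satisfy every structural hypothesis of [HHT]. The examples in Theorem C(b) use an unbounded $g\in L^1$, and we do not claim that (1.3) is sharp in smaller classes, such as autonomous integrands. Autonomous systems with $n=2$ are not settled here.

**Borrowed ideas.** Comparison by truncation is in the spirit of [DM, CC]. Gaining a dimension by working on good spheres is a known device; see [BS, HS, RS]. The exponent $P$ is the threshold for local boundedness in [HS]. Condition (1.1) is the Orlicz–Sobolev boundedness condition in dimension $n-1$ [Ci]. Anisotropic examples that are singular along a line go back to Giaquinta [G] and Marcellini. The logarithmic profile in §4 resembles a one-dimensional illustration in [CM].

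## 2. The variational inequality

### Proof of the equivalence in Theorem A

The subgradient inequality shows that (VI) implies minimality. For differentiable $F$ the converse is just monotone convergence of difference quotients. In general we must find one stress that works for all competitors.

Let $u$ be a minimizer and put $K_0=\{v\in K:I(v)<\infty\}$, a convex set. The sets $D(x)=\partial_\xi F(x,\nabla u(x))$ are nonempty, compact and convex. They depend measurably on $x$, and their support functions are the directional derivatives $F'(x,\nabla u(x);\cdot)$. By measurable selection [RW, Chapter 14], for every measurable $Z:\Omega\to\mathbb M$ there is a stress with $\sigma\cdot Z=F'(x,\nabla u;Z)$ a.e.

Put $m(x)=1+\max_{\zeta\in D(x)}|\zeta|$. The set $\mathcal S$ of stresses is bounded, closed and convex in the Hilbert space $L^2(\Omega,m^{-2}dx;\mathbb M)$. Hence it is weakly compact.

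For $v\in K_0$ and $\sigma\in\mathcal S$ we have $\sigma\cdot\nabla(v-u)\le F(x,\nabla v)$. Therefore
$$\Lambda_v(\sigma)=\int_\Omega\sigma\cdot\nabla(v-u)\,dx\in[-\infty,I(v)]$$
is well defined. Its superlevel sets are convex, and they are strongly closed by Fatou's lemma. So they are weakly compact.

As $s\downarrow0$, the quotients
$$s^{-1}\big[F(x,\nabla u+s\nabla(v-u))-F(x,\nabla u)\big],\qquad 0<s\le1,$$
decrease to the directional derivative. They are bounded above by $F(x,\nabla v)$ and have nonnegative integrals. Monotone convergence and measurable selection give:
$$\text{for each }v\in K_0\text{ there is }\sigma\in\mathcal S\text{ with }\Lambda_v(\sigma)\ge0.\tag{2.1}$$

By compactness, it remains to show that the sets $\{\Lambda_v\ge0\}$ have the finite intersection property. Given $v_1,\dots,v_k\in K_0$, let
$$E=\{a\in\mathbb R^k:\text{ there is }\sigma\in\mathcal S\text{ with }a_i\le\Lambda_{v_i}(\sigma)\text{ for all }i\}.$$
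This set is convex, and it is closed by weak compactness.

Let all $\lambda_i>0$, and apply (2.1) to $\sum\lambda_iv_i/\sum\lambda_i$. We obtain $\sigma$ with $\sum\lambda_i\Lambda_{v_i}(\sigma)\ge0$. All terms of this sum are then finite, so some $a\in E$ satisfies $\lambda\cdot a\ge0$.

Suppose $0\notin E$. Strict separation gives $\mu\in\mathbb R^k$ and $\delta>0$ with $\mu\cdot a\le-\delta$ on $E$. Since $E$ is stable under decreasing coordinates, all $\mu_i\ge0$. Put $\lambda_i=\mu_i+\varepsilon$ with $\varepsilon>0$ small. Then
$$\lambda\cdot a\le-\delta+\varepsilon\sum_i I(v_i)<0\qquad\text{for all }a\in E,$$
a contradiction. Hence $0\in E$, and (VI) follows. ∎

### A criterion

Call $w$ *tame on* an open set $U\subset\Omega$ if $F(\cdot,\nabla w+\xi)\in L^1(U)$ for every $\xi\in\mathbb M$. A convex function on a cube is maximal at a vertex. So for tame $w$,
$$\sup_{|\xi|\le R}F(\cdot,\nabla w+\xi)\in L^1(U)\qquad\text{for all }R.$$
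In the same way, (H) shows that maps with bounded gradient have finite energy.

**Lemma 1.** *Let $\sigma$ satisfy (VI), and let $w\in K$ have finite energy.*

*(a) If $w$ is tame on $U$, then $\sigma\in L^1(U)$. Moreover, $\int\sigma\cdot\nabla\eta\ge0$ for every $\eta\in W^{1,\infty}$ that vanishes outside $U$ and satisfies $w+k\eta\in K$ for all $k\in\mathbb N$.*

*(b) If $F(\cdot,t\nabla w)\in L^1(U)$ for some $t>1$, then $w$ is tame on $U$, and $\sigma\cdot\nabla u,\ F^*(\cdot,\sigma)\in L^1(U)$. This applies in particular when $w$ is constant on $U$.*

*Proof.* By (VI), $d=\sigma\cdot\nabla(u-w)$ is integrable. The subgradient inequality and $F\ge0$ give
$$\sigma\cdot\xi\le F(x,\nabla w+\xi)+d\qquad\text{for all }\xi.\tag{2.2}$$

(a) Taking the supremum over $|\xi|\le1$ shows that $\sigma\in L^1(U)$. Each $w+k\eta$ has finite energy, so (VI) gives $k\int\sigma\cdot\nabla\eta\ge\int d$. Divide by $k$ and let $k\to\infty$.

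(b) Tameness follows from (H), convexity, and the identity
$$\nabla w+\xi=\tfrac1t(t\nabla w)+\big(1-\tfrac1t\big)\tfrac{t}{t-1}\xi.$$
Taking $\xi=(t-1)\nabla w$ in (2.2), we obtain
$$-F(x,0)\le\sigma\cdot\nabla u\le d+\frac{F(x,t\nabla w)+d}{t-1}.$$
Finally, $F^*(x,\sigma)=\sigma\cdot\nabla u-F(x,\nabla u)$. ∎

A competitor as in (T) has finite energy, by convexity and (H). Lemma 1 with $U=\Omega$ therefore completes the proof of Theorem A.

## 3. Proof of Theorem B

We construct, near each $x_0\in\Omega$, a finite-energy competitor $w$ that is tame on a neighbourhood of $x_0$. Adding a nonnegative test function preserves $K_\psi$, and in the Dirichlet case any test function is allowed. Lemma 1(a) and a partition of unity then give (EL). Whenever $w$ is constant near $x_0$, Lemma 1(b) also gives (DI).

We need both directions of the known embedding criterion [Ci], so we include a short proof.

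**Lemma 2.** *Let $m=n-1\ge2$ and let $A$ be a Young function.*

*(a) Suppose (1.1) holds, and let $S$ be an $m$-sphere. If $f\in W^{1,1}(S)$ and $\int_SA(|\nabla f|)<\infty$, then $f$ is bounded.*

*(b) Suppose (1.1) fails. Then there is a nonnegative $a_0\in W^{1,1}(\mathbb R^m)$, Lipschitz outside each neighbourhood of $0$, such that $a_0(z)\to\infty$ as $z\to0$ and $\int A(4|\nabla a_0|)<\infty$.*

*Proof.* Choose $j_0$ with $A(2^{j_0})>0$. For $j\ge j_0$ put $b_j=(2^j/A(2^j))^{1/(m-1)}$. This sequence decreases to $0$, and (1.1) is equivalent to $\sum2^jb_j<\infty$.

(a) We use the standard potential estimate
$$|f(x)-f_S|\le C\int_S|\nabla f(y)|\,|x-y|^{1-m}dy\qquad\text{for a.e. }x,$$
where $f_S$ is the mean of $f$. The set $\{|\nabla f|<2^{j_0}\}$ contributes a bounded amount. On $E_j=\{2^j\le|\nabla f|<2^{j+1}\}$, split the integral at $|x-y|=b_j$. The contribution of $E_j$ is at most
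$$2^{j+1}\big(Cb_j+b_j^{1-m}|E_j|\big)=2C\,2^jb_j+2A(2^j)|E_j|,$$
which is summable in $j$.

(b) Put $s_j=1+\sum_{i=j_0}^j2^ib_i$ and $r_j=b_j/s_j$. By the Abel–Dini theorem,
$$\sum_j\frac{2^jb_j}{s_j}=\infty,\qquad\sum_j\frac{2^jb_j}{s_j^m}<\infty.$$
Define $a_0(z)=\frac18\sum_j2^j(r_j-|z|)_+$. Divergence of the first series gives $a_0(z)\to\infty$ as $z\to0$. For $r_{j+1}<|z|<r_j$ we have $4|\nabla a_0|\le2^j$. Hence
$$\int A(4|\nabla a_0|)\le C\sum_j A(2^j)r_j^m=C\sum_j\frac{2^jb_j}{s_j^m}<\infty.$$
In particular $\nabla a_0\in L^1$, and the series defining $a_0$ converges in $W^{1,1}$. ∎

### Parts (i) and (ii)

For a.e. small $r$, the trace of $u$ on the boundary of $B=B_r(x_0)\Subset\Omega$ lies in $W^{1,1}(\partial B)$, with tangential gradient bounded by $|\nabla u|$. If $n=2$, this trace is bounded. In case (ii) it is bounded for a.e. $r$, by Lemma 2(a). Fix such an $r$.

Choose a real number $\kappa\ge\sup_B\psi$ and $R>0$ with $|u-\kappa|\le R$ on $\partial B$. Put $b(x)=R(2|x-x_0|/r-1)_+$ and
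$$w=\max\{\kappa-b,\min\{u,\kappa+b\}\}\ \text{ in }B,\qquad w=u\ \text{ in }\Omega\setminus B.$$
The traces agree on $\partial B$, and $w\ge\min\{u,\kappa\}\ge\psi$ in $B$. Thus $w\in K_\psi$. Since $\nabla w\in\{\nabla u,\nabla b,-\nabla b\}$ a.e., $w$ has finite energy. Finally, $w=\kappa$ on $B_{r/2}(x_0)$. ∎

### Part (iii)

Let $B_{2r}=B_{2r}(x_0)\Subset\Omega$. Choose a real $\kappa\ge\sup_{B_{2r}}\psi$ and set $f=u-\kappa$. By Sobolev's embedding, $f\in L^{p^*}(B_{2r})$, and $f\in L^P(\partial B_s)$ for a.e. $s\in(r,2r)$.

Choose a set $E\subset(r,2r)$ of positive measure on which $\int_{\partial B_s}|f|^P$ is bounded. Put
$$\zeta(x)=\frac{|E\cap(|x-x_0|,\infty)|}{|E|}.$$
This Lipschitz function equals $1$ on $B_r$ and $0$ outside $B_{2r}$. Its gradient vanishes a.e. where $|x-x_0|\notin E$, so
$$\int(1+|f|)^P|\nabla\zeta|^q\,dx<\infty.\tag{3.1}$$

Assume (1.3), which is automatic when $q\le P$. Since $P>p^*$, it forces $q<P+1$. Hence $\varepsilon=\min\{1,P+1-q\}$ satisfies
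$$0<\varepsilon\le1,\qquad q-1+\varepsilon\le P,\qquad(q-1)(1-\varepsilon)\le p^*.\tag{3.2}$$
Define
$$h(s)=\operatorname{sgn}(s)\big((1+|s|)^\varepsilon-1\big),\qquad w=u-\zeta^qh(f),\qquad\theta=\zeta^qh'(f).$$
Since $h(0)=0$ and $0<h'\le1$, the function $w$ lies between $u$ and $\kappa$. Thus $w\in K_\psi$, and $0\le\theta\le1$. Also
$$\nabla w=(1-\theta)\nabla u-q\zeta^{q-1}h(f)\nabla\zeta.$$
On $\{\zeta=0\}$ we have $\nabla w=\nabla u$ a.e. On $\{\zeta>0\}$, convexity and (1.2) give
$$F(x,\nabla w+\xi)\le F(x,\nabla u)+g+C\theta^{1-q}\big|\xi-q\zeta^{q-1}h(f)\nabla\zeta\big|^q.$$

For $\xi=0$ the powers of $\zeta$ cancel, and the last term is at most $C(1+|f|)^{q-1+\varepsilon}|\nabla\zeta|^q$. By (3.1) and (3.2), $I(w)<\infty$.

On $B_r$, the last term is at most $C|\xi|^q(1+|f|)^{(q-1)(1-\varepsilon)}$. This is integrable by (3.2), so $w$ is tame on $B_r$.

If $q\le P$, then $\varepsilon=1$ and $w=\kappa$ on $B_r$. In that case the same computation applies to vector-valued $u$, with $w=(1-\zeta^q)u$. ∎

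## 4. Proof of Theorem C(a)

Write $x=(y,z)\in\Omega=(0,1)\times D$, where $D\subset\mathbb R^{n-1}$ is a ball centred at $0$.

**Proposition 3.** *Let $F(\xi)=H(\xi)+G(\xi_1)$, where $H$ and $G$ are nonnegative, convex and $C^1$. Assume that $H$ is superlinear, $G$ is even, and $G'$ is convex on $[0,\infty)$.*

*Let $a\in W^{1,1}(D)$ be Lipschitz outside each neighbourhood of $0$, with $a\ge1$ and $a(z)\to\infty$ as $z\to0$. Put $w(y,z)=y\,a(z)$ and assume*
$$\sup_{|\xi|\le1+|\nabla a|}H(\nabla w+\xi)\in L^1(\Omega),\qquad\int_DG(a)<\infty,\qquad\int_DG'(a)=\infty.\tag{4.1}$$
*Then $I$ has a minimizer $u$ in $w+W_0^{1,1}(\Omega)$, and $F'(\nabla u)$ is not integrable near any point of $(0,1)\times\{0\}$.*

*Proof.* Since $I(w)<\infty$, the direct method gives a minimizer. Write its stress as $\sigma=\sigma^H+\gamma e_1$, where $\sigma^H=H'(\nabla u)$ and $\gamma=G'(\partial_yu)$.

*Step 1: everything except $\gamma_+$ is integrable.* By (VI), the sum
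$$\sigma^H\cdot\nabla(w-u)+\gamma\,(a-\partial_yu)$$
is integrable. Its two terms are bounded above by the integrable functions $H(\nabla w)$ and $G(a)$. So each term is integrable.

Inequality (2.2), written for $H$, and (4.1) now give
$$(1+|\nabla a|)\,|\sigma^H|\in L^1(\Omega).\tag{4.2}$$
Where $\gamma<0$ we have $\partial_yu<0$, and hence $a-\partial_yu\ge1$. Thus $\gamma_-\in L^1(\Omega)$.

*Step 2: the axial flux has bounded variation.* On $\Omega\cap\{|z|>\varepsilon\}$ the gradient of $w$ is bounded, so $w$ is tame there. By Lemma 1, $\sigma$ is integrable on each such set, and $\int\sigma\cdot\nabla\eta=0$ for Lipschitz $\eta$ compactly supported in $\Omega$ away from the axis.

Take $\zeta\in C_c^\infty(D)$ with $0\le\zeta\le1$ and $\zeta=1$ near $0$. For $k\ge1$ put
$$\zeta_k=\zeta\,(1-a/k)_+,\qquad J_k(y)=\int_D\sigma_1(y,z)\,\zeta_k(z)\,dz.$$
Each $\zeta_k$ is Lipschitz and vanishes near $0$. Moreover $\zeta_k\uparrow\zeta$ a.e., and $|\nabla\zeta_k|\le|\nabla\zeta|+|\nabla a|$. Testing with $\phi(y)\zeta_k(z)$, where $\phi\in C_c^\infty(0,1)$, gives
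$$J_k'(y)=\int_D(\sigma^H_2,\dots,\sigma^H_n)\cdot\nabla\zeta_k\,dz.$$
By (4.2), $\|J_k'\|_{L^1(0,1)}\le C$ independently of $k$.

*Step 3: the flux tends to infinity.* The boundary condition gives $\int_0^1\partial_yu\,dy=a(z)$ for a.e. $z$. The function $(G')_+$ is convex on $\mathbb R$, so Jensen's inequality gives $\int_0^1\gamma_+\,dy\ge G'(a(z))$. By Step 1 and (4.1),
$$\int_0^1J_k\,dy\ge\int_D\zeta_k\,G'(a)\,dz-C\longrightarrow\infty.$$
By Step 2, $J_k\to\infty$ uniformly on $(0,1)$. Hence $|\sigma|$ has infinite integral over $(y_1,y_2)\times\operatorname{supp}\zeta$ whenever $0<y_1<y_2<1$. The support of $\zeta$ can be taken arbitrarily small. ∎

### The explicit example

Let $n=3$ and $D=\{|z|<e^{-2}\}$. Take $H(\xi)=|\xi|^2$, $G(t)=e^{t^4}-1$, and
$$a=\big(2\ell-\tfrac32\log\ell\big)^{1/4},\qquad\ell=\log(1/|z|).$$
Then $a\ge1$, $e^{a^4}=|z|^{-2}\ell^{-3/2}$, and $|\nabla a|^2\le C|z|^{-2}\ell^{-3/2}$. On the other hand, $G'(a)$ is comparable to $|z|^{-2}\ell^{-3/4}$. Since $|z|^{-2}\ell^{-s}\in L^1(D)$ exactly when $s>1$, condition (4.1) holds.

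### General $A$

Let $\varrho$ be a radial mollifier supported in the unit ball, and put
$$H=A(|\cdot|)*\varrho+\sqrt{1+|\cdot|^2}-C_0,\tag{4.3}$$
with $C_0$ chosen so that $H(0)=0$. Then $H$ is smooth, even and nonnegative, $D^2H>0$, and
$$A(|\xi|)-C\le H(\xi)\le A(|\xi|+1)+|\xi|.$$

Let $D$ be the unit ball and take $a_0$ from Lemma 2(b). The function $B(t)=e^{t^2}+A(2t+4)$ has slope at least $1$ on $[1,\infty)$. Put
$$a=B^{-1}\big(B(1)+a_0\big).$$
Then $a\ge1$, $a\to\infty$ at $0$, $|\nabla a|\le|\nabla a_0|$, and $B(a)\in L^1(D)$. The first condition in (4.1) follows from $|\nabla w|\le a+|\nabla a|$ and
$$A(a+2+2|\nabla a|)\le A(2a+4)+A(4|\nabla a|).$$

Since $e^{a^2}$ is integrable, we may define
$$c_k=\Big(k^2\int_D\cosh(ka)\,dz\Big)^{-1},\qquad G(t)=\sum_{k\ge1}c_k(\cosh kt-1).$$
Every set $\{a>R\}$ has positive measure, so $c_k\le C_Re^{-Rk}$ for every $R$. Thus $G$ is entire. It is even and convex, and $G'$ is convex on $[0,\infty)$. Finally, since $a\ge1$,
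$$\int_DG(a)\le\sum_k k^{-2}<\infty,\qquad\int_DG'(a)\ge\tanh(1)\sum_k k^{-1}=\infty.$$
Proposition 3 completes the proof. ∎

**Remark.** The local integrability in Theorem B(i) cannot be made global. Take $F=|\xi|^2+e^{\xi_1^4}-1$ on the triangle $\{0<x_1<x_2<e^{-2}\}$, with datum $x_1a(x_2)$, where $a$ is the explicit radial profile above. The datum has finite energy. Jensen's inequality on horizontal segments gives
$$\int_\Omega G'(\partial_1u)_+\,dx\ge\int_0^{e^{-2}}s\,G'(a(s))\,ds=\infty.$$

## 5. Proof of Theorem C(b)

Let $\Omega=(-1,1)\times D$, with $D$ the unit ball of $\mathbb R^{n-1}$, and put $q'=q/(q-1)$. Since $P/(n-1)>p^*/n$, we can choose
$$P<\alpha<q,\qquad\beta>p^*,\qquad\frac\alpha{n-1}>\frac\beta n.$$
If (1.3) fails, take $\alpha$ and $\beta$ so close to $P$ and $p^*$ that also $(q-1)(q-\alpha)>\beta$.

**One tube.** We build a flow through a thin tube with a bulge, and add a rotation inside the bulge. For large $L$ set
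$$r=L^{-\alpha/(n-1)},\qquad R=L^{-\beta/n},\qquad\rho(y)=\max\{r,R-|y|\},$$
so that $r\le\rho\le R<1$. Define
$$f(y)=Ly+L\max\{-1,\min\{y/R,1\}\},$$
$$w_L(y,z)=f(y)\min\big\{1,(2-|z|/\rho(y))_+\big\}.$$
Then $w_L$ vanishes for $|z|\ge2\rho(y)$, and $|w_L|+|\nabla w_L|\le CL/\rho$. Because $\alpha>P$ and $\beta>p^*$,
$$\|w_L\|_{W^{1,p}}^p\le CL^p\big(r^{n-1-p}+R^{n-p}\big)\to0\qquad(L\to\infty).\tag{5.1}$$

Put $\Phi=L^{q-1}r^{n-1}$ and $S=(\Phi LR^{-n})^{1/q'}$. Define $\tau_L=\tau^0+\tau^1$ by
$$\tau^0=\Phi\rho^{1-n}\Big(1,\frac{\rho'}\rho z\Big)\mathbf 1_{\{|z|<\rho(y)\}},\qquad\tau^1=\frac SR(0,-x_3,x_2,0,\dots,0)\,\mathbf 1_{B_{R/2}}.$$
Both fields are bounded and divergence-free in $\Omega$. For $\tau^1$ this follows by integrating along circles. For $\tau^0$ and $\varphi\in C_c^\infty(\Omega)$,
$$\int\tau^0\cdot\nabla\varphi\,dx=\Phi\int_{|s|<1}\int_{-1}^1\frac d{dy}\varphi(y,\rho(y)s)\,dy\,ds=0.$$

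The tube $\{|z|<\rho(y)\}$ contains $B_{R/2}$. On the tube, $w_L=f(y)$ and $\tau_L\cdot\nabla w_L=\Phi\rho^{1-n}f'$. We have
$$(\Phi\rho^{1-n})^{q'-1}\le L\le f'\ \text{ on the tube},\qquad\Phi\rho^{1-n}f'\ge S^{q'}\ \text{ on }B_{R/2}.$$
Hence, with $c>0$ independent of $L$,
$$\tau_L\cdot\nabla w_L\ge c\,|\tau_L|^{q'}.\tag{5.2}$$
Using also that $\tau^0\perp\tau^1$, we get
$$\int_{B_{R/2}}\tau_L\cdot\nabla w_L\ge cL^{q-\alpha},\qquad\int_{B_{R/2}}|\tau_L|\ge cSR^n=cL^{[(q-1)(q-\alpha)-\beta]/q}.\tag{5.3}$$

**Superposition.** For $j\ge1$, let $w_j$ and $\tau_j$ be the translates of $w_{L_j}$ and $\tau_{L_j}$ by $2^{-j}e_2$. By (5.1) we can choose $L_j\to\infty$ so fast that $2R_j<2^{-j-2}$ and $\|w_j\|_{W^{1,p}}\le2^{-j}$. The supports for different $j$ are then disjoint. Put $w=\sum w_j\in W^{1,p}(\Omega)$, $\tau=\sum\tau_j$, and
$$F(x,\xi)=|\xi-\nabla w|^p+\vartheta\big(\tau\cdot(\xi-\nabla w)\big),\qquad\vartheta(s)=\log(1+e^s).$$
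This integrand is strictly convex and $C^1$ in $\xi$. By (5.2) and Young's inequality, $\tau\cdot(\xi-\nabla w)\le C|\xi|^q$. So (1.2) holds with $g=C(1+|\nabla w|^p)$.

For $\varphi\in W_0^{1,1}(\Omega)$ we have $\int\tau_j\cdot\nabla\varphi=0$ for every $j$. Integrate the inequality $\vartheta(s)\ge\vartheta(0)+s/2$ over each tube separately, with $s=\tau_j\cdot\nabla\varphi$. This gives
$$I(w+\varphi)\ge I(w)+\int_\Omega|\nabla\varphi|^p.$$
Thus $w$ is the unique minimizer with its boundary values, and its stress is $\tau/2$.

The bulges accumulate at the origin. By (5.3), (DI) fails there. If (1.3) fails, then $\tau$ is not integrable near the origin either. ∎

## 6. Proof of Theorem D

Let $\Omega=(0,1)^n$. For $n\ge3$, let $\mathcal U$ be the class of Lipschitz maps $\mathbb R^n\to\mathbb R^N$ depending only on $z=(x_2,x_3)$. For $n=2$, let $\mathcal U$ be the class of smooth maps with bounded first and second derivatives.

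We identify $\mathbb R^2=\mathbb C$ with the first two coordinates of $\mathbb R^N$. Maps in $W_0^{1,n+1}(\Omega;\mathbb R^N)$ are taken continuous and extended by zero.

The next lemma makes a map rigid along one line by changing it on a small set.

**Lemma 4.** *Let $U\in\mathcal U$, let $L\ge\max\{1,\|\nabla U\|_\infty\}$, and let $\ell$ be a line parallel to $e_1$. For each $\delta\in(0,1)$ there are $V\in\mathcal U$ and a Lipschitz function $\Gamma:\mathbb R^n\times\mathbb M\to[0,\infty)$, convex in $\xi$ and autonomous if $n\ge3$, with the following properties.*

*(a) $|\nabla V|\le CL$, $|V-U|\le CL\delta$, and $|\Omega\cap\{V\ne U\}|\le C\delta$, with $C$ independent of $\delta$.*

*(b) $\Gamma(x,\xi)=0$ for $|\xi|\le L$, and $\Gamma(x,\nabla V)=0$ a.e. in $\mathbb R^n$.*

*(c) If $\varphi\in W_0^{1,n+1}(\Omega;\mathbb R^N)$ and $\Gamma(x,\nabla V+\nabla\varphi)=0$ a.e. in $\Omega$, then $\varphi=0$ on $\ell$.*

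*Proof.* Note that, given (b), the hypothesis of (c) holds a.e. in all of $\mathbb R^n$.

*Case $n\ge3$.* Translate so that $z=0$ on $\ell$. Define maps of $\mathbb R^2$ by
$$\Pi(z)=\min\{|z|,\,2(|z|-2\delta)_+\}\frac z{|z|},\qquad Z(z)=\min\{|z|,\,(2\delta-|z|)_+\}\frac z{|z|}.$$
They are $2$-Lipschitz and $1$-Lipschitz respectively. Put
$$V=U\circ\Pi+2LZ,\qquad\Gamma(\xi)=\Big(|\xi e_1|+\max_{e}|\xi e|-2L\Big)_+,$$
where $e$ ranges over the unit vectors of $\operatorname{span}(e_2,e_3)$.

The first summand of $V$ is constant for $|z|\le2\delta$, and the second vanishes for $|z|\ge2\delta$. So $V$ is $2L$-Lipschitz. It equals $U$ for $|z|\ge4\delta$. This gives (a) and (b).

For (c), let $\tau=z^\perp/|z|$ be the unit tangent to the circles $|z|=\text{const}$. On $\{0<|z|<\delta\}$ we have $\partial_\tau V=2L\tau$ and $\partial_1V=0$. Hence
$$|\partial_1\varphi|\le2L-|2L\tau+\partial_\tau\varphi|\le-\tau\cdot\partial_\tau\varphi.$$
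Fix $0<\varepsilon<\delta$. Let $Y=\{(x_2,\dots,x_n):\varepsilon<|z|<\delta\}$ and $E(s)=\int_Y|\varphi(s,\cdot)|$. Integrate by parts along the circles, using $|\partial_\tau\tau|=1/|z|$. Since $E(0)=0$,
$$E(s)\le\int_0^s\!\!\int_Y|\partial_1\varphi|\le\int_0^s\!\!\int_Y\partial_\tau\tau\cdot\varphi\le\frac1\varepsilon\int_0^sE.$$
Gronwall's inequality gives $E=0$. Since $\varepsilon$ is arbitrary and $\varphi$ is continuous, $\varphi=0$ on $\ell$.

*Case $n=2$.* Translate so that $\ell=\{x_2=0\}$. Take $\chi\in C_c^\infty(-2,2)$ with $\chi=1$ on $[-1,1]$. Put
$$W=18L\delta\,\chi(x_2/\delta)\,e^{i(x_1+ix_2)/\delta},\qquad V=U+W,$$
$$\Gamma(x,\xi)=\operatorname{dist}\big(\xi,\ \operatorname{conv}(\overline B_L\cup\{\nabla V(x)\})\big),$$
where $\overline B_L$ is the closed ball in $\mathbb M$. Properties (a) and (b) are immediate.

Under the hypothesis of (c), at a.e. point there are $t\in[0,1]$ and $b\in\overline B_L$ with
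$$\nabla\varphi=-t(\nabla W+\nabla U-b).$$
In the strip $\Sigma=\{|x_2|<\delta\}$, the map $W$ is holomorphic and $|W'|\ge6L$. Also $|\nabla U-b|\le2L$. The complex derivatives of $f=\varphi^1+i\varphi^2$ therefore satisfy
$$|\bar\partial f|\le2Lt,\qquad|\partial f|\ge4Lt\qquad\text{a.e. in }\Sigma.$$

By Stoilow factorization [AIM, §5.5], a $W^{1,2}_{\rm loc}$ map with $|\bar\partial f|\le\frac12|\partial f|$ is a holomorphic function composed with a homeomorphism. Our $f$ vanishes on an open part of the connected strip, so $f=0$ on $\Sigma$. Then $t=0$ a.e. in $\Sigma$. Hence $\nabla\varphi=0$ there, and so $\varphi=0$ on $\Sigma$. ∎

**Step 1: the induction.** Replacing $A$ by $A(t)+t^{n+1}$, we may assume $A(t)\ge t^{n+1}$. Define $H$ on $\mathbb M$ by (4.3). Choose lines $\ell_j$ parallel to $e_1$ such that $\Omega\cap\bigcup_{j\ge k}\ell_j$ is dense in $\Omega$ for every $k$.

Starting from $U_0=0$ and $F_0=H$, we construct maps $U_j\in\mathcal U$, functions $\Gamma_j$, numbers $\varepsilon_j>0$, and integrands
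$$F_j=H+\sum_{i\le j}\frac i{\varepsilon_i}\Gamma_i.$$

At step $j$, apply Lemma 4 to $U_{j-1}$ and $\ell_j$ with
$$L=\max\{j,\|\nabla U_0\|_\infty,\dots,\|\nabla U_{j-1}\|_\infty\}.$$
Call the output $U_j,\Gamma_j$. By (a), we may choose $\delta$ so small that
$$\int_\Omega F_{j-1}(x,\nabla U_j)\le\int_\Omega F_{j-1}(x,\nabla U_{j-1})+2^{-j},\qquad\|U_j-U_{j-1}\|_{W^{1,n+1}(\Omega)}\le2^{-j},\tag{6.1}$$
and
$$\operatorname{Lip}(\Gamma_i)\,\|\nabla U_j-\nabla U_{j-1}\|_{L^1(\Omega)}\le2^{-j}\varepsilon_i\qquad\text{for }i<j.\tag{6.2}$$

Next choose $\varepsilon_j>0$ such that, for all $\varphi\in W_0^{1,n+1}$,
$$\|\nabla\varphi\|_{n+1}\le j\ \text{ and }\ \int_\Omega\Gamma_j(x,\nabla U_j+\nabla\varphi)\le2\varepsilon_j\quad\Longrightarrow\quad\sup_{\ell_j}|\varphi|\le\frac1j.\tag{6.3}$$
Such a number exists. Otherwise there would be a bounded sequence in $W_0^{1,n+1}$ violating the conclusion, with the integrals tending to $0$. A subsequence would converge weakly and uniformly. By weak lower semicontinuity, its limit would contradict (c).

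**Step 2: the limit has finite energy.** By (6.1), $U_j$ converges in $W^{1,n+1}(\Omega)$ to a continuous map $u$. Since $\Gamma_j=0$ for $|\xi|\le j$, the sum defining $F_\infty=\lim F_j$ is locally finite.

By (b) and the choice of $L$, we have $\Gamma_i(x,\nabla U_j)=0$ a.e. for all $i\ge j$. Thus (6.1) gives $\int F_\infty(x,\nabla U_j)\le1$ for all $j$. Fatou's lemma gives $\int F_\infty(x,\nabla u)\le1$.

**Step 3: rigidity.** Suppose $\varphi\in W_0^{1,1}$ and $T=\int F_\infty(x,\nabla u+\nabla\varphi)<\infty$. Then $\nabla\varphi\in L^{n+1}$, so $\varphi\in W_0^{1,n+1}$. For $j\ge\max\{T,\|\nabla\varphi\|_{n+1}\}$, (6.2) gives
$$\int_\Omega\Gamma_j(x,\nabla U_j+\nabla\varphi)\le\frac{\varepsilon_jT}j+\sum_{k>j}2^{-k}\varepsilon_j\le2\varepsilon_j.$$
By (6.3), $|\varphi|\le1/j$ on $\ell_j$ for all large $j$. Density and continuity give $\varphi=0$.

**Step 4: smoothing.** Mollify $\Gamma_j$ in $(x,\xi)$ at a radius less than $1/2$, so small that the result satisfies $(j/\varepsilon_j)|\widetilde\Gamma_j-\Gamma_j|\le2^{-j}$. Then $\widetilde\Gamma_j$ is nonnegative, convex in $\xi$, and zero for $|\xi|\le j-\frac12$. For $\lambda\in[1,2]$ put
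$$F^\lambda=H+\sum_j\frac j{\varepsilon_j}\widetilde\Gamma_j+\lambda|\xi|^2.$$
Each $F^\lambda$ has the structural properties required in Theorem D. Since $|\xi|^2\le H(\xi)+C$, it has the same finite-energy maps as $F_\infty$. This proves assertion 1.

If $u$ were Lipschitz on a ball, adding a test function supported in that ball would keep the energy finite. This proves assertion 2.

**Step 5: failure of the equation.** Fix a ball in $\Omega$. Suppose $(F^\lambda)'(\cdot,\nabla u)$ were integrable and divergence-free on it for two different values of $\lambda$. Subtracting the two equations shows that $u$ is harmonic there, contrary to assertion 2.

So each ball with rational centre and radius excludes at most one value of $\lambda$. Any $\lambda\in[1,2]$ outside this countable set gives assertion 3. ∎
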